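\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem*{conj}{Conjecture}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal{H}^1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\per}{per}

\numberwithin{equation}{section}

\begin{document}

\title{Fejes T\'oth's dual plank problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We place $n$ points in the unit square so that every line meeting the square
passes within $L_\infty$ distance
\[
\left(\frac{119}{120}+o(1)\right)\frac1n
\]
of one of them. This disproves a conjecture of L. Fejes T\'oth from 1974. We
also raise the constant in the lower bound from $2/3$ to $7/9$, and in the
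corresponding problem for the Euclidean disc from $1.001$ to $\pi/2$.
\end{abstract}

\maketitle

\section{Introduction and results}

The dual of Tarski's plank problem was raised by L. Fejes T\'oth \cite{FT}.
Tarski's question concerns lines which pass close to every point of a convex
set. In the dual question, one looks for points which lie close to every line
meeting the set. We measure the quality of such a point system as follows.

\begin{defi}
Let $K$ be a compact convex set in a normed plane. A {\em secant} of $K$ is a
line which meets $K$. For a finite point set $Z$, let
\[
\rho(Z,K)=\max_{L}\,\min_{z\in Z}\dist(z,L),
\]
where $L$ runs over the secants of $K$. The infimum of $\rho(Z,K)$ over all
$n$-point subsets $Z$ of the plane is denoted by $\rho_n(K)$.
\end{defi}

Thus $\rho(Z,K)$ is the least $\eps$ for which the balls of radius $\eps$
centred at the points of $Z$ meet all the secants. The two classical cases are
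the square $S=[0,1]^2$ in the $L_\infty$ norm, and the unit disc $D$ in the
Euclidean norm.

Write $\|.\|_*$ for the dual norm. If $\|\xi\|_*=1$, then the distance from
$z$ to the line $\langle\xi,\cdot\rangle=c$ is $|\langle\xi,z\rangle-c|$. Let
$w_K(\xi)$ be the length of the interval $\{\langle\xi,z\rangle:z\in K\}$. We
begin with the elementary estimates, since our arguments refine them.

\begin{prop}\label{easy}
We have $\rho_n(K)\geq w_K(\xi)/(2n)$ whenever $\|\xi\|_*=1$. In particular,
$\rho_n(S)\geq 1/(2n)$ and $\rho_n(D)\geq 1/n$. For even $n$, we have
$\rho_n(S)\leq 1/n$.
\end{prop}

\begin{proof}
The $n$ intervals of length $2\rho(Z,K)$ centred at the numbers
$\langle\xi,z\rangle$ cover an interval of length $w_K(\xi)$. This gives the
lower bounds.

Next, cut a segment $[a,b]$ into $m$ equal parts, and let $Z$ consist of their
midpoints. If the line $L$ meets the segment and has normal $\xi$, where
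$\|\xi\|_*=1$, then
\begin{equation}\label{segment}
\min_{z\in Z}\dist(z,L)\leq\frac{|\langle\xi,b-a\rangle|}{2m}
\leq\frac{\|b-a\|}{2m}\,.
\end{equation}
Every secant of $S$ meets a diagonal, so it is enough to apply
\eqref{segment} to both diagonals with $m=n/2$.
\end{proof}

Fejes T\'oth expected the two diagonals to be essentially optimal. We quote
his conjecture in the form given in \cite{BF}.

\begin{conj}[Fejes T\'oth]
For any $n$ points of $S$, some secant of $S$ has $L_\infty$ distance at least
$1/(n+1)$ from each of them.
\end{conj}

B\'ar\'any and F\"uredi \cite{BF} proved this with $2/(3(n+1))$ in place of
$1/(n+1)$, by assigning weights to the secants. Kern and Wanka \cite{KW}
studied the asymptotic form of the conjecture: that the least number of
axis-parallel unit squares, lying in an $N\times N$ square and meeting all of
its secants, is $2N+O(1)$. They found a fractional solution of size
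$3N/2+O(1)$. Hence weights on the secants alone cannot give a lower bound
better than $(3/4+o(1))/n$.

The Euclidean question is known as the point goalie problem. Richardson and
Shepp \cite{RS} showed that the bound $\rho_n(D)\geq 1/n$ can be improved by
the factor $1.001$ for large $n$. We know of no later improvement in either
case.

Our main result is that the conjecture is false, even in its asymptotic form.

\begin{theorem}\label{upper}
For every positive integer $k$, there are $119k$ axis-parallel squares of side
$1/(60k)$, contained in $S$, whose union meets every secant of $S$.
Consequently,
\[
\rho_{119k}(S)\leq\frac1{120k}
\qquad\textrm{and}\qquad
\limsup_{n\to\infty}\,n\rho_n(S)\leq\frac{119}{120}\,.
\]
\end{theorem}

In particular, the conjecture fails for $n=238$ and for all sufficiently large
$n$. In the opposite direction, we pass the barrier $3/4$.

\begin{theorem}\label{lower}
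We have $\displaystyle\liminf_{n\to\infty}\,n\rho_n(S)\geq 7/9$.
\end{theorem}

\begin{theorem}\label{euclid}
For every compact convex set $K$ in the Euclidean plane,
\[
\liminf_{n\to\infty}\,n\rho_n(K)\geq\frac{\per K}{4}\,,
\]
where $\per K$ is the perimeter of $K$. In particular,
$\liminf n\rho_n(D)\geq\pi/2$.
\end{theorem}

The constant $1/4$ cannot be increased: by \eqref{segment}, equality holds for
a segment, whose perimeter is twice its length. Theorem~\ref{euclid} is a
discrete counterpart of the bound of Jones \cite{J}, by which a system of
curves meeting all the secants of $K$ has length at least $(\per K)/2$. We do
not determine the exact asymptotics of $\rho_n(S)$ or of $\rho_n(D)$.

The proof of Theorem~\ref{upper} is elementary, and Section~\ref{sec:upper}
may be read on its own. It exploits the gap between the two bounds in
\eqref{segment}: a segment can carry fewer points if it is responsible for
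only some of the directions. For the lower bounds, we pass to a covering of
the set of secants by thin planks. We maximise an auxiliary function, in the
manner of Bang \cite{Ba}, and examine its second derivative. It turns out that
at almost every place either the density of the covering is at least $2$, or
the points lying along a single curve suffice to cover it.

\section{Measure theoretic tools}

For $z=(p,q)\in\R^2$ and $u\in\R$, put $\pi_u(z)=p+uq$. We write $|I|$ for the
Lebesgue measure of $I\subset\R$, and $\HH$ for one-dimensional Hausdorff
measure. In this section, $\mu$ is a finite Borel measure on $\R^2$.

\begin{defi}
Disintegrate $du\otimes\mu$ with respect to the map
$(u,z)\mapsto(u,\pi_u(z))$, and multiply the conditional probabilities by the
density of the absolutely continuous part of the image measure. The resulting
measures $\mu_{u,c}$ are the {\em slices} of $\mu$.
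\end{defi}

The slice $\mu_{u,c}$ is carried by the line $\pi_u=c$. For bounded Borel $g$,
the function $\int g\,d\mu_{u,c}$ of $(u,c)$ is the density of the absolutely
continuous part of the image of $du\otimes g\mu$. By Fubini's theorem, for
almost every fixed $u$ it is also, as a function of $c$, the density of the
absolutely continuous part of the image of $g\mu$ under $\pi_u$. In
particular, slices depend additively on $\mu$, and for almost every $u$,
\begin{equation}\label{slices}
\int_\R\int g\,d\mu_{u,c}\,dc\leq\int g\,d\mu
\qquad\textrm{for all Borel }g\geq0.
\end{equation}

We shall need a description of the atoms of the slices.

\begin{prop}\label{atoms}
There are a Borel set $E\subset\R^2$ and a Borel map $t:E\to\R^2$ with the
following property. For almost every $u$ and almost every $c$, the slice
$\mu_{u,c}$ has no atoms outside $E$, and its restriction to $E$ is
\begin{equation}\label{atomsum}
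\sum_{z\in E,\ \pi_u(z)=c}\frac{\delta_z}{|\pi_u(t(z))|}\,.
\end{equation}
\end{prop}

This is a variant of the Besicovitch--Federer projection theorem. For closely
related results on general measures, see Tasso \cite{T} and Marchese and Merlo
\cite{MM}. We give a full proof by adapting the classical argument; compare
the next two lemmas with Chapter 18 and Lemma 15.14 of \cite{M}. Introduce the
cones and the maximal function
\begin{align*}
X(z,u,r,s)&=\{z+(p,q):\ 0<|q|\leq r,\ |p+uq|\leq s|q|\},\\
M(z,u)&=\sup_{h>0}\,\frac1h\,\mu\{z':|\pi_u(z'-z)|<h\}.
\end{align*}

\begin{lemma}\label{cones}
Let $z\in\R^2$. For almost every $u$ with $M(z,u)<\infty$,
\begin{equation}\label{thin}
\lim_{\delta\to0}\ \limsup_{s\to0}\ \sup_{0<r\leq\delta}
\frac{\mu(X(z,u,r,s))}{rs}=0.
\end{equation}
\end{lemma}

\begin{proof}
We may take $z=0$. Fix $m>0$ and let $G=\{u:M(0,u)\leq m\}$. This set is
closed, as $M(0,\cdot)$ is lower semicontinuous. It suffices to prove
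\eqref{thin} for almost every $u\in G$. For $I\subset\R$, put
\[
Y(I,r)=\{(p,q):\ 0<|q|\leq r,\ -p/q\in I\}.
\]
Then $X(0,u,r,s)=Y([u-s,u+s],r)$. This set lies in the strip
$|\pi_u|\leq rs$, so
\begin{equation}\label{conebound}
\mu(Y([u-s,u+s],r))\leq mrs\qquad\textrm{for }u\in G.
\end{equation}

For $j\geq0$, define a measure on $\R$ by
$\sigma_j(I)=\mu(Y(I,2^{-j})\setminus Y(I,2^{-j-1}))$, and let $g_j$ be the
density of its absolutely continuous part. By \eqref{conebound}, the upper
derivative of $\sigma_j$ is finite on $G$. Hence the singular part of
$\sigma_j$ gives no mass to $G$. For $u\in G$ and $h>0$, the measure of the
strip $|\pi_u|\leq h$ is at most $mh$, and therefore
\[
\sum_{j\geq0}\sigma_j([u-2^jh,u+2^jh])\leq mh.
\]
Divide by $h$ and let $h\to0$. Fatou's lemma gives $\sum 2^{j+1}g_j\leq m$
almost everywhere on $G$. Thus the functions
\[
f_J=\mathbf 1_G\sum_{j\geq J}2^{j+1}g_j
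\]
are essentially bounded, and tend to $0$ almost everywhere as $J\to\infty$.

Now let $u\in G$, $I=[u-s,u+s]$ and $r\leq2^{-J}$. Only the layers with
$j\geq J$ and $2^{j+1}r>1$ meet $Y(I,r)$, whence
\[
\mu(Y(I\cap G,r))\leq r\int_If_J.
\]
Each component $I'$ of $I\setminus G$ has an endpoint in $G$, so
$\mu(Y(I',r))\leq mr|I'|$ by \eqref{conebound}. Adding these estimates,
\[
\sup_{0<r\leq2^{-J}}\frac{\mu(X(0,u,r,s))}{rs}
\leq\frac1s\int_If_J+\frac ms\,|I\setminus G|.
\]
If $u$ is a density point of $G$ and a Lebesgue point of every $f_J$, then the
right hand side tends to $2f_J(u)$ as $s\to0$. Letting $J\to\infty$ finishes
the proof.
\end{proof}

\begin{lemma}\label{strips}
Suppose that $\mu$ vanishes on every rectifiable curve. Let $u\in\R$ and
$\lambda,\delta,s_0>0$. Let $F$ be a Borel set of Euclidean diameter at most
$\delta/2$ such that
\[
\mu(X(z,u,r,s))\leq\lambda rs
\qquad\textrm{for }z\in F,\ 0<r\leq\delta,\ 0<s\leq s_0.
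\]
Then $\mu(F\cap\pi_u^{-1}(I))\leq24\lambda|I|$ for every interval $I$.
\end{lemma}

\begin{proof}
Fix $s\leq s_0$. For $z=(p,q)\in F$, let
\[
h(z)=\sup\left\{|q'-q|:\ z'=(p',q')\in F,\
|\pi_u(z'-z)|\leq s|q'-q|/4\right\}.
\]
On the set where $h=0$, the coordinate $q$ is a Lipschitz function of $\pi_u$.
This set therefore lies on a rectifiable curve, and it is $\mu$-null.

Suppose that $h=h(z)>0$. Among the points in the supremum, choose
$z^*=(p^*,q^*)$ with $|q^*-q|\geq3h/4$. Let $I_z$ be the open interval of
length $sh/4$ centred at $\pi_u(z)$, and take any $z'=(p',q')\in F$ with
$\pi_u(z')\in I_z$. The definition of $h$ forces $|q'-q|\leq h$. If
$|q'-q|\geq h/8$, then $z'\in X(z,u,h,s)$. Otherwise
\[
\frac{5h}8\leq|q'-q^*|\leq2h
\qquad\textrm{and}\qquad
|\pi_u(z'-z^*)|\leq\frac{3sh}8\,,
\]
so that $z'\in X(z^*,u,2h,s)$. Consequently,
\[
\mu(F\cap\pi_u^{-1}(I_z))\leq3\lambda sh=12\lambda|I_z|.
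\]

Let $V$ be the union of those $I_z$ whose centres lie in $I$. Almost every
point of $F\cap\pi_u^{-1}(I)$ is mapped into $V$, and $|V|\leq|I|+s\delta$.
Every compact subset of $V$ can be covered by finitely many of these
intervals, with no point in more than two of them. By inner regularity,
\[
\mu(F\cap\pi_u^{-1}(I))\leq24\lambda(|I|+s\delta).
\]
It remains to let $s\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{atoms}]
Among the countable unions of rectifiable curves, choose one, $\Gamma$, of
maximal $\mu$-measure. Taking the Lebesgue decomposition of $\mu|_\Gamma$ with
respect to $\HH|_\Gamma$, we obtain $\mu=\mu_1+\mu_2+\mu_3$, where
\begin{itemize}
\item[(i)] $\mu_1=\theta\,\HH|_E$, with $E\subset\Gamma$ Borel and
$0<\theta<\infty$ on $E$;
\item[(ii)] $\mu_2$ is carried by an $\HH$-null set;
\item[(iii)] $\mu_3$ vanishes on every rectifiable curve.
\end{itemize}
The projections of $\mu_2$ are singular, so its slices vanish. Let $\tau$ be a
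Borel unit tangent field of $E$, and put $t=\tau/\theta$. The area formula
states that for Borel $g\geq0$,
\[
\int_Eg\,|\pi_u(\tau)|\,d\HH=\int_\R\ \sum_{z\in E,\ \pi_u(z)=c}g(z)\,dc.
\]
For all but countably many $u$, we have $\pi_u(\tau)\neq0$ almost everywhere
on $E$. Hence the slices of $\mu_1$ are given by \eqref{atomsum}.

Since $\mu_3(E)=0$, almost every slice of $\mu_3$ vanishes on $E$. It remains
to show that these slices have no atoms, and for this we may assume that
$\mu=\mu_3$. By monotonicity, $r$ and $s$ can be restricted to rational values
in \eqref{thin}, so this condition defines a Borel set of pairs $(z,u)$. Thus,
by Lemma~\ref{cones} and Fubini's theorem, for almost every $u$, $\mu$-almost
every $z$ satisfies either \eqref{thin} or $M(z,u)=\infty$.

Fix such a $u$. The quantity $M(z,u)$ depends only on $c=\pi_u(z)$, and it is
finite for almost every $c$ by the Hardy--Littlewood maximal theorem. So
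almost every slice $\mu_{u,c}$ is carried by the points satisfying
\eqref{thin}. Given $\lambda>0$, these points can be covered by countably many
sets $F$ as in Lemma~\ref{strips}. For each of them,
$\mu_{u,c}(F)\leq24\lambda$ for almost every $c$. Hence almost every slice has
no atom heavier than $24\lambda$. Now let $\lambda\to0$ along a sequence.
\end{proof}

The last tool is a planar case of radial isotropic position; see Forster
\cite{Fo}. For symmetric matrices, $A\prec B$ means that $B-A$ is positive
definite.

\begin{lemma}\label{isotropic}
Let $m$ be a measure on $\R^2\setminus\{0\}$ of total mass less than $2$,
which gives mass less than $1$ to every line through the origin. Then there is
a positive definite matrix $T$ with rational entries such that
\[
\int\frac{vv^\top}{\langle Tv,v\rangle}\,dm(v)\prec T^{-1}.
\]
\end{lemma}

\begin{proof}
We may suppose that $m$ is carried by the unit circle. Add a positive multiple
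of arc length to obtain a measure $m'$ of mass $2$. By compactness, there is
an $\eta>0$ such that $m'\{v:|\langle v,e\rangle|<\eta\}\leq1-\eta$ for every
unit vector $e$. If the matrix $R$ has determinant $1$ and operator norm
$\Lambda\geq1/\eta$, then
\[
\int\log|Rv|\,dm'(v)\geq(1+\eta)\log(\Lambda\eta)-(1-\eta)\log\Lambda,
\]
which tends to infinity with $\Lambda$. So the integral attains its minimum
among matrices of determinant $1$, say at $R$. The first variation shows that
\[
\int\frac{(Rv)(Rv)^\top}{|Rv|^2}\,dm'(v)
\]
is a multiple of the identity. Its trace is $2$, so it is the identity. With
$T=R^\top R$, this reads $\int vv^\top/\langle Tv,v\rangle\,dm'=T^{-1}$.
Removing the arc length gives the strict inequality, which persists under
small perturbations of $T$.
\end{proof}

\section{Upper estimate - Bending a diagonal}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{upper}]
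The map $(p,q)\mapsto(p+q,p-q)$ is an isometry from the $L_1$ plane to the
$L_\infty$ plane, and it takes
\[
K=\{(p,q):|p|+|q|\leq30\}
\]
to an axis-parallel square of side $60$. It therefore suffices to find $119k$
balls of radius $1/(2k)$ in the $L_1$ norm, contained in $K$, which meet all
the secants of $K$. Consider the points
\begin{gather*}
A=(-30,0),\quad O=(0,0),\quad C=(3,0),\quad B=(30,0),\\
P_\pm=(3,\pm5),\quad Q_\pm=(0,\pm10),\quad R_\pm=(0,\pm30).
\end{gather*}

\begin{center}
\begin{tikzpicture}[scale=0.12]
\draw[gray] (-30,0)--(0,30)--(30,0)--(0,-30)--cycle;
\draw[very thick] (-30,0)--(0,0) (3,0)--(30,0) (3,-5)--(3,5)
 (0,10)--(0,30) (0,-10)--(0,-30);
\draw[very thick,densely dotted] (3,5)--(0,10) (3,-5)--(0,-10);
\node[left] at (-30,0) {$A$}; \node[right] at (30,0) {$B$};
\node[above left] at (0,0) {$O$}; \node[above right] at (3,-0.5) {$C$};
\node[above right] at (3,4) {$P_+$}; \node[below right] at (3,-4) {$P_-$};
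\node[left] at (0,10) {$Q_+$}; \node[left] at (0,-10) {$Q_-$};
\node[above] at (0,30) {$R_+$}; \node[below] at (0,-30) {$R_-$};
\end{tikzpicture}
\end{center}

The five segments $AO$, $CB$, $P_-P_+$, $Q_+R_+$ and $Q_-R_-$ have total
length $30+27+10+20+20=107$. Cut them into parts of length $1/k$. The segments
$P_+Q_+$ and $P_-Q_-$ have $L_1$ length $8$, but we cut each of them into only
$6k$ equal parts. Let $Z$ be the set of the midpoints of all the parts. It has
$119k$ elements, and the balls of radius $1/(2k)$ about them lie in $K$.

Let $L$ be a secant of $K$. If $L$ meets one of the first five segments, then
it passes within $1/(2k)$ of $Z$ by \eqref{segment}. Suppose that it meets
none of them, and write $L$ as the zero set of
\[
f(p,q)=\alpha p-\beta q+\gamma,\qquad\max\{|\alpha|,|\beta|\}=1.
\]
Then $f$ has a constant non-zero sign on each of the five segments. Since $CB$
and $P_-P_+$ intersect, we may assume that $f>0$ on both.

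If $f(R_+)$ and $f(R_-)$ were both positive, then so would be $f(O)$, and
hence $f(A)$. Thus $f$ would be positive at all four vertices of $K$, and $L$
would not be a secant. By symmetry in the $p$-axis, we may therefore assume
that $f(R_+)<0$. Then
\[
f(P_+)=3\alpha-5\beta+\gamma>0
\qquad\textrm{and}\qquad
f(Q_+)=\gamma-10\beta<0,
\]
so $L$ meets $P_+Q_+$. We claim that
\begin{equation}\label{six}
0<f(P_+)-f(Q_+)=3\alpha+5\beta<6.
\end{equation}
Note that $\gamma=f(O)\neq0$. If $\gamma>0$, then $f(A)=\gamma-30\alpha>0$ as
well. Hence $30\alpha<\gamma<10\beta$, and $3\alpha+5\beta<6\beta\leq6$. If
$\gamma<0$, then $f(P_+)>0$ gives $5\beta<3\alpha$, and
$3\alpha+5\beta<6\alpha\leq6$.

By \eqref{six} and the first inequality in \eqref{segment}, one of the $6k$
points on $P_+Q_+$ is within $6/(12k)=1/(2k)$ of $L$. The estimate for the
upper limit follows because $\rho_n(S)$ is non-increasing in $n$.
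\end{proof}

\section{Lower estimates - Thin planks}

Define
\[
\psi(s)=\begin{cases}|s|&\textrm{for }|s|\leq1,\\
1/2&\textrm{for }|s|>1.\end{cases}
\]
Both lower bounds follow from the next statement, which is valid in any normed
plane. Proposition~\ref{easy} would only give $w_K(\xi)\leq W$ here.

\begin{prop}\label{main}
Suppose that $W=2\liminf n\rho_n(K)$ is finite. Then there is a measure $\nu$
on $\R^2$ of total mass $|\nu|\leq W$ such that, for almost every direction
$\xi$, normalised by $\|\xi\|_*=1$,
\begin{equation}\label{width}
w_K(\xi)\leq\frac{W-|\nu|}2+\int\psi(\langle\xi,t\rangle)\,d\nu(t).
\end{equation}
\end{prop}

\begin{proof}
Choose sets $Z_k$ of $n_k$ points and positive numbers $\eps_k\to0$ such that
$\rho(Z_k,K)\leq\eps_k$ and $2\eps_kn_k\to W$. After passing to a subsequence,
the measures
\[
\mu_k=2\eps_k\sum_{z\in Z_k}\delta_z
\]
converge, against continuous functions vanishing at infinity, to a measure
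$\mu$ of mass at most $W$.

We represent the line $\pi_u=c$ by the point $x=(u,c)$. Let $\Omega$ be the
open set of those $(u,c)$ for which $c$ is an interior point of $\pi_u(K)$.
Put $N(u)=\|(1,u)\|_*$, and for $z=(p,q)$, put
\[
\ell_z(u,c)=p+uq-c,\qquad v_z=\nabla\ell_z=(q,-1).
\]
The choice of $Z_k$ means that
\begin{equation}\label{cover}
\min_{z\in Z_k}|\ell_z(u,c)|\leq\eps_kN(u)
\qquad\textrm{for every }(u,c)\in\Omega.
\end{equation}

\begin{lemma}\label{dichotomy}
For almost every $(u,c)\in\Omega$, the measure $N(u)\mu_{u,c}$ has total mass
at least $2$, or it has an atom of mass at least $1$.
\end{lemma}

\begin{proof}
Let $T$ be a positive definite rational matrix. Set
$a_z=1/\langle Tv_z,v_z\rangle$ and
\[
h_k(x)=\eps_k\sum_{z\in Z_k}a_z\big(|\ell_z(x)|-|\ell_z(0)|\big).
\]
These functions are convex and vanish at $0$. As $|v_z|\geq1$, the quantity
$a_z|v_z|$ is bounded in $z$, so they are also uniformly Lipschitz. By a
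diagonal argument, we may assume that for every such $T$ they converge locally
uniformly to a convex function $h=h^T$.

For a smooth, compactly supported $\varphi$, the distributional Hessian of
$h_k$ satisfies
\[
\langle D^2h_k,\varphi\rangle
=\int a_z\,v_zv_z^\top\left(\int_\R\varphi(u,\pi_u(z))\,du\right)d\mu_k(z).
\]
The matrix $a_zv_zv_z^\top$ is bounded and continuous in $z$. The inner
integral is continuous and tends to $0$ as $|z|\to\infty$. Thus the same
formula holds for $h$ and $\mu$. By Alexandrov's theorem
\cite[Section 6.4]{EG}, a convex function has a second order Taylor expansion
almost everywhere, whose Hessian is the density of the absolutely continuous
part of its distributional Hessian. Hence, at almost every $x$, all the
functions $h^T$ have such an expansion, with
\begin{equation}\label{hessian}
D^2h^T(x)=\int\frac{v_zv_z^\top}{\langle Tv_z,v_z\rangle}\,d\mu_x(z).
\end{equation}

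Let $x_0=(u_0,c_0)\in\Omega$ be such a point, and suppose that the assertion
fails there. Then for some $\kappa>N(u_0)$, the measure $\kappa\mu_{x_0}$ has
mass less than $2$, and all its atoms have mass less than $1$. Distinct points
$z$ of the line $\pi_{u_0}=c_0$ give non-parallel vectors $v_z$. So
Lemma~\ref{isotropic} and \eqref{hessian} provide a $T$ for which $h=h^T$
satisfies $\kappa D^2h(x_0)\prec T^{-1}$. Put
\[
Q(x)=\kappa\langle\nabla h(x_0),x\rangle
+\frac12\langle T^{-1}(x-x_0),x-x_0\rangle.
\]
There is a closed disc $\Delta\subset\Omega$ centred at $x_0$ on which
$N(u)<\kappa$, and on which $x_0$ is the only maximum point of $\kappa h-Q$.
Let $x_k$ be a maximum point of $F_k=\kappa h_k-Q$ on $\Delta$. Then
$x_k\to x_0$.

We now use Bang's device \cite{Ba} of changing a single sign. Fix a large $k$,
and choose signs $\sigma_z$ with $\sigma_z\ell_z(x_k)=|\ell_z(x_k)|$. Let $G$
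be the quadratic polynomial obtained from $F_k$ by replacing each
$|\ell_z(x)|$ with $\sigma_z\ell_z(x)$. Then $G\leq F_k$, with equality at the
interior point $x_k$ of $\Delta$. So $x_k$ is a critical point of $G$, and
\[
G(x_k+y)=F_k(x_k)-\frac12\langle T^{-1}y,y\rangle.
\]
Given $z\in Z_k$, write $\eta=\kappa\eps_k$ and take
$y=-2\eta a_z\sigma_zTv_z$. This vector is $O(\eps_k)$ uniformly in $z$, so
$x_k+y\in\Delta$. Moreover,
\[
\langle T^{-1}y,y\rangle=4\eta^2a_z
\qquad\textrm{and}\qquad
\sigma_z\ell_z(x_k+y)=|\ell_z(x_k)|-2\eta.
\]
Using $|\ell_z|\geq-\sigma_z\ell_z$ in the term belonging to $z$, we obtain
\begin{align*}
F_k(x_k)\geq F_k(x_k+y)&\geq G(x_k+y)-2\eta a_z\sigma_z\ell_z(x_k+y)\\
&=F_k(x_k)+2\eta a_z\big(\eta-|\ell_z(x_k)|\big).
\end{align*}
Therefore $|\ell_z(x_k)|\geq\kappa\eps_k$ for every $z\in Z_k$. Since
$N(u)<\kappa$ on $\Delta$, this contradicts \eqref{cover}.
\end{proof}

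Take $E$ and $t$ from Proposition~\ref{atoms}. Fix $u$ outside a suitable null
set, and let $\xi=(1,u)/N(u)$. Define $g(z)=\psi(\langle\xi,t(z)\rangle)$ on
$E$, and $g(z)=1/2$ elsewhere. We claim that for almost every $c\in\pi_u(K)$,
\begin{equation}\label{one}
N(u)\int g\,d\mu_{u,c}\geq1.
\end{equation}
Indeed, the atoms of $N(u)\mu_{u,c}$ are exactly the points $z\in E$ on the
line $\pi_u=c$, and their masses are $1/|\langle\xi,t(z)\rangle|$. If one of
these masses is at least $1$, then that atom alone contributes $1$ to
\eqref{one}. If none is, then $g=1/2$ on the whole line, while the total mass
is at least $2$ by Lemma~\ref{dichotomy}.

Integrate \eqref{one} over the interval $\pi_u(K)$, whose length is
$N(u)w_K(\xi)$. By \eqref{slices}, we get $w_K(\xi)\leq\int g\,d\mu$. As $\mu$
has mass at most $W$, this implies \eqref{width}, with $\nu$ the image of
$\mu|_E$ under $t$.
\end{proof}

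In the two remaining proofs we may assume that $W$ is finite, and we average
\eqref{width} over suitable directions.

\begin{proof}[Proof of Theorem~\ref{euclid}]
For $0\leq r\leq1$, we have $\int_0^\pi\psi(r\cos\theta)\,d\theta=2r\leq2$.
For $r=1/\sin\phi$ with $0<\phi<\pi/2$,
\[
\int_0^\pi\psi(r\cos\theta)\,d\theta=2\tan\frac\phi2+\frac\pi2-\phi\leq2,
\]
since the middle expression increases with $\phi$ and equals $2$ at $\pi/2$.
By Cauchy's formula and \eqref{width},
\[
\per K=\int_0^\pi w_K(\cos\theta,\sin\theta)\,d\theta
\leq\frac\pi2\,(W-|\nu|)+2|\nu|\leq2W.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $U=4/7$. We first show that for all real $a$ and $b$,
\begin{equation}\label{mean}
\Phi(a,b):=\frac1{2U}\int_{-U}^U\big(\psi(a+ub)+\psi(b+ua)\big)\,du
\leq\frac97\,.
\end{equation}
By symmetry, we may assume that $a\geq b\geq0$. On the triangle where in
addition $a+Ub\leq1$, both arguments of $\psi$ lie in $[-1,1]$, so $\Phi$ is
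convex there. Its values at the vertices $(0,0)$, $(1,0)$ and $(7/11,7/11)$
are $0$, $9/7$ and $14/11$. This proves \eqref{mean} on the triangle.

Outside the triangle, we use the identity
\[
\int_0^s\Big(\psi-\frac12\Big)=-\frac s2\,(1-|s|)_+.
\]
It gives $\Phi(a,0)\leq1$ for $a>1$. Now let $b=\beta a$ with $0<\beta\leq1$
fixed, and put
\[
s_1=1+U\beta,\quad s_2=1-U\beta,\quad s_3=\beta+U,\quad s_4=\beta-U.
\]
Then $|s_4|\leq s_3\leq s_1$, and for $a\geq1/s_1$,
\[
\Phi(a,\beta a)=1+\frac{s_2(1-as_2)_+}{4U\beta}
+\frac{s_4(1-a|s_4|)_+-s_3(1-as_3)_+}{4U}\,.
\]
This is convex in $a$ on $[1/s_1,1/s_3]$, and $a=1/s_1$ corresponds to a point
of the triangle. So it is enough to consider $a\geq1/s_3$. There
\begin{align*}
\Phi(a,\beta a)-1
&\leq\frac{s_2(1-s_2/s_3)_+}{4U\beta}+\frac{(s_4)_+(1-s_4/s_3)}{4U}\\
&=\frac{(7-4\beta)(11\beta-3)_++8\beta(7\beta-4)_+}{16\beta(7\beta+4)}\,.
\end{align*}
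The last numerator is at most $32\beta^2+18\beta$. Indeed, it vanishes for
$\beta\leq3/11$. The difference is $76\beta^2-71\beta+21$ on $[3/11,4/7]$ and
$20\beta^2-39\beta+21$ on $[4/7,1]$, and both quadratics have negative
discriminant. Since $32\beta^2+18\beta\leq\frac27\cdot16\beta(7\beta+4)$, we
obtain \eqref{mean}.

For $|u|\leq U$, consider the vectors
\[
\xi=\Big(\frac{1+u}2,\frac{1-u}2\Big),\qquad
\xi'=\Big(\frac{1+u}2,-\frac{1-u}2\Big).
\]
Both have dual norm $1$, and $w_S(\xi)=w_S(\xi')=1$. If $t=(a+b,a-b)$, then
$\langle\xi,t\rangle=a+ub$ and $\langle\xi',t\rangle=b+ua$. Add the
inequalities \eqref{width} for $\xi$ and $\xi'$, and average over $u$. By
\eqref{mean},
\[
2\leq W-|\nu|+\frac97\,|\nu|\leq\frac97\,W.
\]
Hence $\liminf n\rho_n(S)=W/2\geq7/9$.
\end{proof}

\end{document}
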